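# Singular Fluctuations of the Localization Length in Quasi-One-Dimensional Alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ensemble averaged localization length of a binary alloy wire fluctuates singularly with energy, for any number of channels. At large disorder $W$, any given window of the band of a strip contains dips whose relative depth does not vanish as $W\to\infty$. In that window the inverse localization length has infinite total variation and uncountably many cusps, with Hölder exponent $O(1/\log W)$. Such cusps never occur for the Gaussian or uniform distributions. This establishes the extension to quasi-one-dimensional wires anticipated by Hilke. The main step is to show that transmission zeros cannot cancel the resonances.

---

The typical conductance of a disordered wire decays exponentially with length, at a rate set by the inverse localization length $\lambda(E)$. Hilke [1] found numerically that in a single chain this ensemble averaged quantity fluctuates strongly with energy for binary disorder, and hardly at all for Gaussian or uniform disorder. He called the resulting effect ensemble averaged conductance fluctuations (EACF). He expected it to appear also in the quasi-one-dimensional wires relevant to experiments, but left that case open.

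For a single chain much is known rigorously. Halperin's argument limits the Hölder exponent of the integrated density of states [2]. At large binary disorder $\lambda$ diverges uniformly in energy and the density of states is singular [3,4]. For a finitely valued potential of entropy $h$, Bezerra and Duarte showed that $\lambda$ is not Hölder continuous with any exponent above $h/\lambda$ near any spectral energy [5].

These results reach the irregularity of $\lambda$ through the Thouless formula. With $N>1$ channels, that formula controls only the *sum* of $N$ Lyapunov exponents [6], whereas $\lambda$ is the *smallest* one. Resonances lower $\lambda$, but transmission zeros, which do not exist in a chain, raise it. The two effects could cancel, so even a singular density of states does not by itself make $\lambda$ irregular. Here we rule out this cancellation.

Let the cross-section be a finite connected graph $S$ with $N$ vertices. Its adjacency matrix is $A$, with largest eigenvalue $a$. The wire is described by

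$$\Psi_{n+1}+\Psi_{n-1}=(z-A-V_n)\Psi_n,\qquad T_n=\begin{pmatrix}z-A-V_n&-1\\1&0\end{pmatrix},\tag{1}$$

where the $V_n$ are diagonal with independent, identically distributed entries. Let $s_1\ge s_2\ge\dots$ be the singular values of $M_n=T_n\cdots T_1$, and put

$$L_k(z)=\lim_{n\to\infty}\tfrac1n\langle\log(s_1\cdots s_k)\rangle,\qquad \lambda=L_N-L_{N-1}.$$

As in [1], we measure fluctuations against a smooth background. We take this to be $\lambda$ itself at energy resolution $y$:

$$D_y(E)=\frac1\pi\int\frac{y\,\lambda(E+t)}{t^2+y^2}\,dt-\lambda(E),\qquad \delta\lambda_J^2(y)=\int_J D_y(E)^2\,dE.$$

We call $E$ a *cusp of exponent* $\alpha<1$ if, for every $\epsilon>0$, $D_y(E)\ge y^{\alpha+\epsilon}$ for all small $y$. At such a point $\lambda$ is not Hölder continuous with any exponent above $\alpha$.

In the binary alloy a site is *open* ($V=0$) with probability $p\in(0,1)$ and *closed* ($V=W$) with probability $q=1-p$. The entropy is $h=-p\log p-q\log q$. Let $t_n$ be the least number of closed sites on a path crossing $n$ slices. By superadditivity, $\tau=\lim\langle t_n\rangle/n\ge q^N$ exists.

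**Theorem 1.** *Fix $S$ and $p$.*

*(a) There is $c>0$ such that, for all large $W$, $\lambda(E)\ge c\log W$ at every real $E$.*

*Let $J$ be a bounded open interval meeting $(a-2,a+2)$.*

*(b) At every transcendental $E$, $\lambda(E)/\log W\to\tau$. However, there are $d>0$ and energies $E_W\in J$ with $\lambda(E_W)\le(\tau-d)\log W$ for all large $W$.*

*(c) For all large $W$, $\lambda$ has infinite total variation on $J$. It has uncountably many cusps $E\in J$, of exponent*

$$Nh/\lambda(E)\le\alpha_W:=Nh/(c\log W).$$

*Moreover, for every $\epsilon>0$, $\delta\lambda_J^2(y)\ge y^{1+\alpha_W+\epsilon}$ for all small $y$.*

*If $S$ is bipartite, the same holds for $-J$.*

For planar strips of any width, and for tubes of even circumference, $a\le2$. The theorem then covers every window of the band $(-2-a,2+a)$. The sign of $W$ plays no role in the proof, so exchanging the two species gives the corresponding statement for the band near $W$.

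The dependence on the distribution is described by a second result.

**Theorem 2.** *(a) Let the potential take finitely many values, with entropy $h>0$, and suppose $\lambda>Nh$ on the spectrum. Then the cusps of exponent $Nh/\lambda(E)$ carry at least a fraction $1/N$ of the density of states.*

*(b) Let the potential have a bounded density $f$, with $\langle\log(1+|V|)\rangle<\infty$. Then $D_y(E)\le\pi N\|f\|_\infty\,y$ for all $E$ and $y$. In particular, there are no cusps.*

The derivation starts from a Thouless formula for $\lambda$ alone. Let $\nu$ be the density of states per slice, of total mass $N$. Then $L_N(z)=\int\log|z-x|\,d\nu(x)$ [6].

The function $L_k$ is subharmonic, and $(k/N)L_N\le L_k\le k\log|z|+o(1)$ at infinity. Its mean on a large circle of radius $R$ is therefore $k\log R+o(1)$. By the Riesz representation, $L_k$ is the logarithmic potential of a positive measure of mass $k$ on $\mathbb C$, as observed by Goldsheid and Sodin [7]. Writing $\zeta$ for this measure when $k=N-1$, we have

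$$\lambda(z)=\int\log|z-w|\,d(\nu-\zeta)(w).\tag{2}$$

The measure $\zeta$ represents the transmission zeros. Put $\eta=(\nu-\zeta)^+$. Since $\nu-\zeta$ has total mass one,

$$\eta\le\nu,\qquad \eta(\mathbb R)\ge1.\tag{3}$$

For real $E$, a nonreal point $w$ in (2) can be replaced by its Poisson kernel on $\mathbb R$. Thus $\lambda$ is, on the real axis, the potential of

$$\mu=\nu-\zeta|_{\mathbb R}-\zeta',$$

with $\zeta'\ge0$ absolutely continuous. Consequently

$$D_y(E)=\int k_y(E-x)\,d\mu(x),\qquad k_y(t)=\tfrac12\log(1+y^2/t^2).\tag{4}$$

Since $\mu\le\nu$ and $\int k_y=\pi y$, Wegner's bound $d\nu\le N\|f\|_\infty dx$ [8] proves Theorem 2(b).

Theorem 2(a) follows from (3) and the next criterion.

**Lemma 1.** *Under the hypothesis of Theorem 2(a), $\eta$-almost every $E$ is a cusp of exponent $Nh/\lambda(E)$. If $\eta(J)>0$, then $\lambda$ has infinite variation on $J$. Also, $\delta\lambda_J^2(y)\ge y^{1+\alpha+\epsilon}$ for small $y$, where $\alpha=Nh/\inf\lambda$ and the infimum is over the spectrum.*

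*Proof.* We first count eigenvalues, following the idea of [3]. Almost surely the spectrum is pure point, and every eigenfunction satisfies $\limsup|n|^{-1}\log\|\psi_n\|\le-\lambda(E)$ [9,10].

Fix $u,\epsilon,C>0$. Call a potential typical if, for every $m$, its restriction to $|n|\le m$ has probability at least $C^{-1}e^{-2m(Nh+\epsilon)}$. Let $\mathcal K$ be the compact set of energies at which some typical potential has a normalized eigenfunction with $\|\psi_n\|\le Ce^{-u|n|}$. By localization and the law of large numbers, $\nu$-almost every $E$ with $\lambda(E)>u$ lies in $\mathcal K$ for some integer $C$.

Take two such eigenfunctions whose potentials agree on $|n|\le m$. Green's formula gives

$$|E-E'|\,\Big|\sum_{|n|\le m}(\psi_n,\psi'_n)\Big|\le4C^2e^{-2um}.$$

Let $I=N(2m+1)$, with $m$ large. Energies pairwise more than $16C^2Ie^{-2um}$ apart give a diagonally dominant Gram matrix in dimension $I$, so there are at most $I$ of them. There are at most $Ce^{2m(Nh+\epsilon)}$ typical restrictions. Hence $\mathcal K$ has upper box dimension at most $(Nh+\epsilon)/u$.

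It follows that $\nu$ is singular, so $\mu^+=\eta$. Write $B_r=[E-r,E+r]$. By Borel–Cantelli and differentiation of measures, $\eta$-almost every $E$ satisfies

$$\eta(B_r)\ge r^{Nh/\lambda(E)+o(1)},\qquad \mu^-(B_r)/\eta(B_r)\to0.$$

For such $E$, (4) gives

$$D_y(E)=\int_0^\infty\frac{y^2\,\mu(B_r)}{r(r^2+y^2)}\,dr\ge\mathrm{const}\cdot\eta(B_{y/2})-O(y^2),$$

so $E$ is a cusp.

The distribution $\lambda'$ is $\pi$ times the Hilbert transform of $\mu$. If $\lambda$ had finite variation on $J$, both would be measures there. The F. and M. Riesz theorem, localized by a smooth cutoff, would make $\mu$ absolutely continuous on $J$. This contradicts $\eta(J)>0$.

Finally, choose a compact $K\subset J$ with $\eta(K)>0$, $\mu^-(K)=0$ and upper box dimension less than $\alpha+\epsilon/2$. Let $U$ be its $y$-neighbourhood. The function $y^{-1}k_y*1_U$ is at most $\pi$, is at least $\log2$ on $K$, and tends to zero off $K$. Therefore $\int_UD_y\ge\mathrm{const}\cdot y$. Since $|U|\le y^{1-\alpha-\epsilon/2}$, Cauchy–Schwarz finishes the proof. ∎

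For Theorem 1 we must show that $\lambda$ is large and that $\eta$ charges the given window. Both steps use the following transversality estimate.

Let $\pi_k$, $k\le N$, be the irreducible representation of $Sp(2N,\mathbb C)$ on the subspace $U_k\subset\Lambda^k\mathbb C^{2N}$ spanned by isotropic $k$-planes. The Cartan decomposition gives $\|\pi_k(g)\|=s_1(g)\cdots s_k(g)$. The proof below uses the Zariski density mechanism of Goldsheid [11]. Stronger algebraic anti-concentration results appear in [12].

**Lemma 2.** *For every $\epsilon>0$ there are $r$ and $C$ such that, for large $W$, $|z|\le2W$, $k\le N$ and all unit vectors $e,e'\in U_k$,*

$$\mathrm{Prob}\big(|(e',\pi_k(M_r)e)|\le W^{-C}\big)<\epsilon.$$

*Proof.* Drop the index $k$, and first fix complex $z$ and $W\ne0$. Let $f_d(r)$ be the largest probability with which $\pi(M_r)$ lies in a $d$-dimensional subspace of $\mathrm{End}\,U$. It is nonincreasing in $r$, and $f_0=0$.

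Suppose $d<\dim\mathrm{End}\,U$ is the smallest dimension with $f=\lim f_d(r)>0$. For large $r$, at most $I=\lceil4/f\rceil$ subspaces of dimension $d$ have probability at least $f/2$, because their pairwise intersections have vanishing probability.

Take such a subspace $F$ with probability at least $f$ at length $r+3I$. This probability is an average, over $g\in\mathrm{supp}\,M_{3I}$, of the probabilities of $\pi(g)^{-1}F$ at length $r$. None of these exceeds $f+o(1)$, so all exceed $f/2$ for large $r$.

The families $\mathcal F_j=\{\pi(g)^{-1}F:g\in\mathrm{supp}\,M_j\}$, $j\le3I$, therefore have nondecreasing sizes bounded by $I$. Hence $|\mathcal F_j|=|\mathcal F_{j+3}|$ for some $j$. Then $\mathcal F_j$ is permuted by $g'g^{-1}$ for all $g,g'\in\mathrm{supp}\,M_3$.

Let $T_0$ be the matrix of an open slice and let $e_x=(\delta_x,0)$. Taking $g=T_0^3$ and closing one site in $g'$ gives nontrivial symplectic transvections along $e_x$, $T_0e_x$ and $T_0^2e_x$, for each $x\in S$. A power of each fixes every member of $\mathcal F_j$. So does its Zariski closure, the full one-parameter group.

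These vectors span $\mathbb C^{2N}$. Join two of them when their symplectic product $\omega$ is nonzero. The resulting graph is connected: it contains the paths $e_x,\ T_0e_x,\ T_0^2e_x,\ e_{x'}$ for all neighbours $x,x'$. In $\mathfrak{sp}=\mathrm{Sym}^2\mathbb C^{2N}$ we have

$$[uv,w^2]\propto\omega(v,w)\,uw+\omega(u,w)\,vw.$$

Induction along paths shows that these transvections generate the whole Lie algebra. By Burnside's theorem each member of $\mathcal F_j$ is a left ideal. It contains an invertible element, so it equals $\mathrm{End}\,U$. This is a contradiction, and so $f_d(r)\to0$ for every proper dimension.

Now let $Z_r\subset\mathbb C^2$ consist of the $(z,W)$ for which some set $\Omega$ of configurations, of probability at least $\epsilon$, has $\pi(M_r(\Omega))$ not spanning $\mathrm{End}\,U$. The $Z_r$ are decreasing algebraic sets whose intersection lies in $\{W=0\}$. Hence one of them already lies there.

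For this $r$ and each $\Omega$, the Nullstellensatz puts a power of $W$ in the ideal generated by the maximal minors of the family $\pi(M_r(\Omega))$. So one minor has modulus at least $W^{-C_1}$. By Cramer's rule, $e'e^*$ is a combination of this family with coefficients at most $W^{C_2}$. Since $(e',e'e^*e)=1$, some configuration in $\Omega$ has $|(e',\pi(M_r)e)|>W^{-C}$. ∎

We can now prove Theorem 1(a), which for $N=1$ goes back to [4]. The argument adapts Gouëzel's method of pivotal times [13].

Let $P_n$ be the upper left $N\times N$ block of $M_n$. Then $G_n=P_n^{-1}$ is the end-to-end block of the Green function of $n$ slices, and $s_N(M_n)\ge1/\|G_n\|$. For $|E|>2W$ the Neumann series gives $\|G_n\|\le(C/W)^n$, which suffices. Assume from now on that $|E|\le2W$.

One of the two potential values is at distance at least $W/2$ from $E$. Conjugate all transfer matrices by a real symplectic matrix of norm at most two, so that a slice filled with this value acts as $\mathrm{diag}(\Lambda,\Lambda^{-1})$. Here $\Lambda$ is diagonal with $|\Lambda_{ii}|\ge W/3$.

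For Lagrangian planes, write $\sin(X,Y)$ and $\cos(X,Y)$ for the sine and cosine of the largest principal angle. Put $X_+=\mathbb R^N\oplus0$. For a symplectic $w$, let $Y(w)$ be its expanding plane in a fixed choice of Cartan decomposition. If $\cos(X,Y(w))\ge\kappa$ and $\cos(X',Y(w))\ge\kappa$, then

$$\min_{x\in X}\frac{\|wx\|}{\|x\|}\ge\kappa\,s_N(w),\qquad \sin(wX,wX')\le\frac{\sin(X,X')}{\kappa^2s_N(w)^2}.\tag{5}$$

Indeed, in Cartan coordinates $w=\mathrm{diag}(\Sigma,\Sigma^{-1})$ maps the graph of $Z$ to the graph of $\Sigma^{-1}Z\Sigma^{-1}$.

Call a product of $r$ slices a *buffer*. By Lemma 2 with $\epsilon=1/16$, there is $Q=W^C$ such that every buffer $v$ has norm at most $Q$, and $\cos(vX,Y)\ge2/Q$ with probability at least $1-\epsilon$ for any fixed $X,Y$. A *barrier* $B$ consists of $k$ of the filled slices above, with $k$ independent of $W$ and $s_N(B)\ge Q^5$.

Suppose that buffers $u,v$ and an arbitrary symplectic $w$ pass the two tests

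$$\text{(I)}\quad\cos(vX_+,Y(w))\ge2/Q,\qquad\text{(II)}\quad\cos(uwvX_+,X_+)\ge2/Q.$$

Let $\sin(X,X_+)\le Q^{-8}$. Applying $v$, $w$ and $u$ in turn increases this sine to at most $Q^{-6}$, $Q^{-4}$ and $Q^{-2}$. Both cosines therefore remain at least $1/Q$ when $X$ replaces $X_+$. By (5), $Buwv$ expands every vector of $X$ by at least $Q$, and $\sin(BuwvX,X_+)\le Q^{-8}$. Such links can therefore be chained.

Divide the sample into cells, each consisting of a buffer $u$, then $k$ slices, then a buffer $v$. Condition on the middle parts, and number the cells whose middle is a barrier by $1,\dots,m$. We build a stack of these cells in rounds $j=1,\dots,m+1$.

1. If the top cell $i$ has already been examined twice, discard it. Otherwise examine it by test (I) for $v_i$, with $w$ the product between $v_i$ and $u_j$, and discard it if it fails. In the last round $w$ extends to the end of the sample. Repeat until a test succeeds or the stack is empty.
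2. If $j\le m$, push $j$ when $u_j$ passes test (II). If the stack is empty, replace $wvX_+$ in that test by $wY(w)$, where $w$ is the entire product preceding $u_j$.

Consecutive cells of the final stack form links. The bottom cell supplies an expanded plane to start the chain, and the segment after the top cell loses at most $Q^2$. A final height $H$ therefore gives $s_N\ge Q^{H-2}$ for the whole sample.

The plane tested against $u_j$ is independent of $u_j$, so the mean number of pushes is at least $(1-\epsilon)m$. At most one examination succeeds per round, so at most $(m+1)/2$ cells are discarded for having been examined twice.

To bound the failures, fix everything except $v_i$. The first examination of $i$ uses a fixed $w$. The process then depends on $v_i$ only through whether $i+1$ is pushed, until $i$ is examined again. The second examination thus uses one of at most two fixed matrices. Hence $i$ fails with probability at most $3\epsilon$.

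Altogether $\langle H\rangle\ge m/4-1/2$, and so

$$\lambda\ge\frac{\min(p,q)^{Nk}}{4(2r+k)}\,\log Q.$$

This proves Theorem 1(a).

The dips are found by expanding finite samples in $1/W$. The next lemma transfers such expansions to the infinite wire, in the spirit of Dujardin and Favre's result for $SL(2,\mathbb C)$ [14].

**Lemma 3.** *Let $z$ range over sets $Z_W\subset\{|z|\le2W\}$. Let $v_n=O(n)$ depend only on the configuration of $n$ slices. Suppose that, for each $n$ and each configuration, $\|G_n(z)\|\ge W^{-v_n-o(1)}$ uniformly on $Z_W$ as $W\to\infty$. Then, uniformly on $Z_W$,*

$$\lambda(z)\le\big(\liminf\langle v_n\rangle/n+o(1)\big)\log W.$$

*Likewise, $\|G_n(z)\|\le W^{-v_n+o(1)}$ implies $\lambda(z)\ge(\limsup\langle v_n\rangle/n-o(1))\log W$.*

*Proof.* Constants $C$ below depend on $\epsilon$ but not on $n$. Apply Lemma 2 to the first $r$ slices, with $e'$ the most expanded direction of the remaining product. For any unit $e$ this gives

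$$\|\pi_k(M_n)e\|\ge W^{-C}\|\pi_k(M_n)\|$$

with probability at least $1-\epsilon$. The same inequality always holds with $4Nn$ in place of $C$, because $\|T^{\pm1}\|\le W^2$. Iterating over independent blocks, and using subadditivity for the opposite bound, we get

$$0\le\tfrac1n\langle\log\|\pi_k(M_n)\|\rangle-L_k\le(C/n+4N\epsilon)\log W.$$

Thus $\lambda$ differs from $\langle\log s_N(M_n)\rangle/n$ by at most the same amount.

Applying Lemma 2 also to the last $r$ slices gives, with probability at least $1-2\epsilon$,

$$W^{-C}\|\pi_k(M_n)\|\le\|\Lambda^kP_n\|\le\|\pi_k(M_n)\|.$$

Use this for $k=N$ and $k=N-1$, together with $\|G_n\|=\|\Lambda^{N-1}P_n\|/|\det P_n|$. With probability at least $1-4\epsilon$,

$$\big|\log s_N(M_n)+\log\|G_n\|\big|\le C\log W.$$

On the remaining event, $0\le\log s_N(M_n)\le2n\log W$. Let $W\to\infty$, then $n\to\infty$, then $\epsilon\to0$. ∎

Fix a sample of $n$ slices and put $\theta=1/(z-W)$. Let $\chi(z)$ be the characteristic polynomial of the open subgraph. Its zeros are the cluster levels familiar from the split-band limit [15].

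For sites $x,x'$ in the two end slices, call a walk between them *minimal* if it has the least possible number $t$ of visits to closed sites. The walk expansion gives

$$G_n(x,x')=\theta^t\big(R(z)+O(\theta)\big),\qquad R(z)=\sum_{\text{minimal walks}}z^{-\#\text{open visits}}.\tag{6}$$

The function $R$ is a finite sum of products of Green functions of the open subgraph. It is a nonzero rational function with rational coefficients, bounded at infinity. Expansion (6) is uniform on compact sets where $\chi\ne0$.

Choose $x,x'$ with $t=t_n$, and call the corresponding function $R_n$. At transcendental $E$ we get $\|G_n\|\asymp W^{-t_n}$. Lemma 3 then proves the first assertion of Theorem 1(b).

Next let $z=\xi+W^{-s}$, with $\xi$ real and $s\in(1/2,1)$ irrational. Cramer's rule gives $G_n(x,x')=\Phi/\Delta$ with polynomials

$$\Delta(z,\theta)=\theta^{\#\text{closed sites}}\det(z-H),\qquad \Phi(z,\theta)=\theta^{t_n}\chi R_n+O(\theta^{t_n+1}),$$

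where $H$ is the Hamiltonian of the sample. The eigenvalues of $H$ are either $W+O(1)$ or within $O(1/W)$ of the zeros of $\chi$. Hence $|\Delta|\le CW^{-s\,\mathrm{ord}_\xi\chi}$, where $\mathrm{ord}_\xi$ is the order of vanishing, negative at a pole. Distinct monomials $(z-\xi)^i\theta^j$ in $\Phi$ have distinct orders in $W$ and cannot cancel. Therefore

$$\|G_n\|\ge\mathrm{const}\cdot W^{-t_n-s\,\mathrm{ord}_\xi R_n},\qquad|\mathrm{ord}_\xi R_n|\le Nn.\tag{7}$$

A dip thus appears wherever poles outnumber zeros. We prove this near the top of the band, where positivity is available. We then carry it into the band by algebraic conjugation.

**Lemma 4.** *For all large $\ell$ and $\xi=a+2\cos(\pi/(\ell+1))$,*

$$\limsup_{n\to\infty}\langle\mathrm{ord}_\xi R_n\rangle/n\le-\tfrac12q^{2N}p^{N\ell}.$$

*Proof.* Let $\phi>0$ be the normalized top eigenvector of $A$, and let $g>0$ be the gap below $a$. For $N=1$, omit all terms orthogonal to $\phi$. Call a slice *full* if all its sites are open, and put $m=\lfloor2\ell/3\rfloor$.

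*A spectral bound.* We claim that an open subgraph without $m$ consecutive full slices has top eigenvalue at most $\xi-\ell^{-2}$.

For $\psi$ supported on that subgraph, write $\psi_j=f_j\phi+\psi_j^\perp$. Let $\mathcal E$ be the quadratic form of $a+2$ minus the adjacency operator. Then

$$\mathcal E\ge\sum|f_{j+1}-f_j|^2+g\sum\|\psi_j^\perp\|^2.$$

On a slice that is not full, $|f_j|\le\|\psi_j^\perp\|/\min\phi$. Let $\tilde f$ interpolate $f$ linearly between such slices, which are at most $m$ apart. Then $\|\tilde f\|^2\le Cm\mathcal E$. The difference $f-\tilde f$ vanishes on those slices, and its gradient norm is at most that of $f$. Hence

$$\|f-\tilde f\|^2\le\frac{\mathcal E}{2-2\cos(\pi/m)}.$$

It follows that $\mathcal E\ge(9/4-o(1))\pi^2\ell^{-2}\|\psi\|^2$. Since $\xi\ge a+2-\pi^2/\ell^2$, the claim follows.

*Factorization.* Fix $o\in S$. A *gate* consists of five consecutive slices, which are in order: full, open only at $o$, entirely closed, open only at $o$, and full.

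Consider a minimal walk between its first visit to the left full slice and its last visit to the right one. This part has exactly one closed visit, since otherwise it could be replaced by a cheaper one. That visit must be at the vertex $o$ of the middle slice. Hence $R_n$ is the product of the functions (6) for the *blocks* between consecutive middle slices, including the two end blocks.

Call a block *bad* if it contains two disjoint sets of $m$ consecutive full slices. The block of a given slice extends further than $\ell^2$ on either side with probability at most $2e^{-c\ell^2}$. So a given slice lies in a bad block with probability at most

$$b_\ell=(2\ell^2+1)^2p^{2Nm}+2e^{-c\ell^2}=o(p^{N\ell}).$$

A block of $j$ slices contributes a zero of order at most $Nj$.

*Good blocks have no zero at $\xi$.* If a good block has no $m$ consecutive full slices, the spectral bound makes its series (6) converge at $\xi$ to a positive number.

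Otherwise it has exactly one maximal run of at least $m$ full slices, and this run is shorter than $2m$. Label its middle slice $0$. The spectral bound applies on both sides of this slice.

A minimal walk has no closed visit between its first and last visits to slice $0$. The factor of the block is therefore

$$(\psi^L)^TK\psi^R,\qquad K=(z-A-\Sigma_L-\Sigma_R)^{-1}.$$

Here $\Sigma_{L,R}$ are the blocks at slices $\mp1$ of the Green functions of the open subgraphs on the two sides. The vectors $\psi^{L,R}$ sum the initial and final pieces of the walks. All four are analytic at $\xi$. At that point $\|\Sigma_{L,R}\|\le\ell^2$, and $\psi^{L,R}$ are nonnegative and nonzero.

Let slice $-j$ be the first of the run, so $j\ge\ell/4$. Suppose $u\ge0$ solves the free equation at energy $\xi$ on slices $-j+1,\dots,-1$. Then

$$u_{-j}=U_{j-1}u_{-1}-U_{j-2}u_0,$$

where $U_i$ is the Chebyshev polynomial of the second kind evaluated at $(\xi-A)/2$. In the mode $\phi$ we have $|U_i|\le i+1$. Positivity therefore gives

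$$\|u_{-j}\|\le(\phi,u_{-j})/\min\phi\le Cj(\|u_{-1}\|+\|u_0\|).$$

In every other eigenmode $i$ of $A$, the Chebyshev argument is at least $1+g/4$, so $U_{j-1}$ is exponentially large. Thus

$$u_{-1}^{(i)}=\rho_i\,u_0^{(i)}+O(e^{-c\ell})(\|u_{-1}\|+\|u_0\|),\qquad0<\rho_i<1.\tag{8}$$

The vector $\psi^L$ equals $u_{-1}$ for such a solution with $u_0=0$. To see this, split each walk after its last closed visit. The resulting source lies next to closed sites or at the starting site. By (8),

$$\psi^L=\psi_0^L\big(\phi+O(e^{-c\ell})\big),\qquad\psi_0^L>0.$$

Similarly, $\Sigma_L\delta_x=u_{-1}$ for a nonnegative solution with $u_0=\delta_x$. The same statements hold on the right. In the splitting $\phi\oplus\phi^\perp$, (8) therefore gives

$$K^{-1}(\xi)=\begin{pmatrix}\kappa_0&e^T\\e&D\end{pmatrix},\qquad|\kappa_0|\le C\ell^2,\quad e=O(e^{-c\ell}),\quad D\ge g/4.$$

Put $\kappa=\kappa_0-e^TD^{-1}e$. Block inversion gives an identity of functions analytic near $\xi$:

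$$\kappa\,(\psi^L)^TK\psi^R=(\psi_0^L-e^TD^{-1}\psi_\perp^L)(\psi_0^R-e^TD^{-1}\psi_\perp^R)+\kappa\,(\psi_\perp^L)^TD^{-1}\psi_\perp^R.$$

At $\xi$ the right side equals $\psi_0^L\psi_0^R(1+o(1))\ne0$. The factor of the block thus has order $-\mathrm{ord}_\xi\kappa\le0$.

*Counting poles.* A *cavity* consists of $\ell$ full slices between two entirely closed ones. Its top eigenvalue is $\xi$, with a positive eigenfunction. If a good block contains a cavity, then $K$ has a pole at $\xi$. Hence $\kappa(\xi)=0$, and the factor of the block has a pole.

A good block contains at most one cavity. The mean number of cavities is $(n-\ell-1)q^{2N}p^{N\ell}$, and on average at most $nb_\ell$ of them lie in bad blocks. Therefore

$$\langle\mathrm{ord}_\xi R_n\rangle\le-(n-\ell-1)q^{2N}p^{N\ell}+(N+1)nb_\ell.$$

Since $b_\ell=o(p^{N\ell})$, the lemma follows. ∎

Because $R_n$ has rational coefficients, its order is the same at all algebraic conjugates of $\xi$. Take $\ell+1$ to be a large prime, unramified in $\mathbb Q(a)$. The corresponding cyclotomic polynomial remains irreducible over $\mathbb Q(a)$, so the conjugates include

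$$a+2\cos\frac{j\pi}{\ell+1},\qquad j\text{ odd},\quad0<j\le\ell.$$

For large $\ell$, one of these, $\xi'$, lies in $J$. Lemmas 3 and 4 and Eq. (7) now give the dip in Theorem 1(b), with

$$E_W=\xi'+W^{-s},\qquad d=\tfrac14q^{2N}p^{N\ell}.$$

If $S$ is bipartite, all walks in (6) have the same parity. Then $R_n(-z)=\pm R_n(z)$, and the argument applies at $-\xi'$ as well.

To obtain Theorem 1(c), draw a circle about $\xi'$ with transcendental radius, whose closed real diameter lies in $J$. It contains no zero of any $\chi$. By (6) and Lemma 3,

$$\lambda\ge(\tau-o(1))\log W$$

uniformly on this circle. If $\eta(J)$ were zero, (2) would make $\lambda$ superharmonic near the closed disc. The dip at $E_W$ would then violate the minimum principle. Hence $\eta(J)>0$ for all large $W$.

By part (a), Lemma 1 applies. The measure $\eta$ has no atoms, since it is dominated by $\nu$, whose potential is finite. The cusps in $J$ are therefore uncountable, and the proof is complete.

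The fluctuations found in [1] thus persist for any finite number of coupled channels, and at strong disorder they occur at arbitrarily fine energy resolution. As in [1], the statements concern $\lambda$, which governs the typical conductance. The threshold for $W$ depends on the cross-section and, in Theorem 1(b,c), on the window. We have not shown that the cusps are dense in the band at one fixed $W$ when $N>1$. That would follow if $\nu$ and $\zeta$ were mutually singular, which we leave open, as we do the limit of infinite width.

---

[1] M. Hilke, *Ensemble Averaged Conductance Fluctuations in Anderson Localized Systems*, arXiv (November 2007).
[2] B. Simon and M. Taylor, Commun. Math. Phys. **101**, 1 (1985), Appendix 3.
[3] R. Carmona, A. Klein and F. Martinelli, Commun. Math. Phys. **108**, 41 (1987).
[4] F. Martinelli and L. Micheli, J. Stat. Phys. **48**, 1 (1987).
[5] J. Bezerra and P. Duarte, arXiv:2208.03575.
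[6] W. Craig and B. Simon, Commun. Math. Phys. **90**, 207 (1983).
[7] I. Goldsheid and S. Sodin, arXiv:2211.03864.
[8] F. Wegner, Z. Phys. B **44**, 9 (1981).
[9] A. Klein, J. Lacroix and A. Speis, J. Funct. Anal. **94**, 135 (1990).
[10] D. Macera and S. Sodin, arXiv:2110.00097, Theorem 1 (which covers every finite connected cross-section).
[11] I. Goldsheid, Commun. Math. Phys. **174**, 347 (1995).
[12] O. Becker and E. Breuillard, arXiv:2512.15364.
[13] S. Gouëzel, arXiv:2102.01408.
[14] R. Dujardin and C. Favre, arXiv:1803.07324.
[15] S. Kirkpatrick and T. P. Eggarter, Phys. Rev. B **6**, 3598 (1972).
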